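\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\id}{\mathrm{id}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[Two-weight commutators in the Dunkl setting]{Two-weight commutators of Dunkl Riesz transforms without reflection invariance}
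\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the boundedness and the compactness of the commutator $[b,R_j]$ of a Dunkl Riesz transform, and of its iterates, from $L^p(\mu)$ to $L^q(\lambda)$ for all $1<p,q<\infty$. The symbol is any locally integrable function, and the only assumption on the weights is that $R_j$ is bounded on the two spaces. We also determine these weights, which need not be comparable to reflection invariant ones. Both answers are explicit conditions on a Euclidean ball and its mirror images. Without weights, the mirror conditions for $[b,R_j]$ are redundant for all $p$ and $q$. With weights they are not: apart from two low-dimensional cases, Bloom's theorem with the Euclidean weighted BMO space is false, even for invariant weights.
\end{abstract}

\maketitle

\section{Introduction}

The Dunkl operators \cite{Du} deform the partial derivatives on $\RN$ by difference terms attached to a finite reflection group. They come with their own Fourier transform, Laplacian and Riesz transforms. The kernels of these Riesz transforms can be singular at reflected points as well as on the diagonal. In this paper we determine the effect of the extra singularities on weighted estimates and on commutators.

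We first fix the setting. Let $R\subset\RN$ be a nonempty reduced root system with $\|\alpha\|^2=2$ for $\alpha\in R$, and let $G$ be the group generated by the reflections $\sigma_\alpha x=x-\langle\alpha,x\rangle\alpha$. Let $\kappa$ be a $G$-invariant multiplicity function. We take $\kappa>0$, since roots of multiplicity zero can be deleted. Put
\[
d\omega(x)=\prod_{\alpha\in R}|\langle\alpha,x\rangle|^{\kappa(\alpha)}dx,\qquad
\mathbf N=N+\sum_{\alpha\in R}\kappa(\alpha),\qquad
d(x,y)=\min_{\sigma\in G}\|\sigma x-y\|.
\]
The Dunkl operators and the Dunkl Riesz transforms are
\[
T_jf(x)=\partial_jf(x)+\sum_{\alpha\in R}\frac{\kappa(\alpha)}2\alpha_j\frac{f(x)-f(\sigma_\alpha x)}{\langle\alpha,x\rangle},
\qquad R_j=-T_j(-\Delta)^{-1/2},
\]
where $\Delta=\sum_iT_i^2$. The index $j$ is fixed throughout. The operator $R_j$ is bounded on $L^p(d\omega)$ for $1<p<\infty$ \cite{TX,AS}.

Balls are always Euclidean. We write $f_E=\av fE=\omega(E)^{-1}\int_Ef\,d\omega$. A weight $w$ is a locally integrable function which is positive almost everywhere, and we put $w(E)=\int_Ew\,d\omega$ and $L^p(w)=L^p(w\,d\omega)$. The Muckenhoupt class $A_p$ is defined by $\sup_B\av wB\av{w^{1-p'}}B^{p-1}<\infty$.

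Han, Lee, Li and Wick \cite{HLLW} began the study of $[b,R_j]$, with the theorem of Coifman, Rochberg and Weiss \cite{CRW} as a model. They proved that
\begin{equation}\label{eq:HLLW}
\|b\|_{\rm BMO}\lesssim\|[b,R_j]\|_{L^p(d\omega)\to L^p(d\omega)}\lesssim\|b\|_{{\rm BMO}_d},
\end{equation}
where BMO is defined by balls and the smaller space ${\rm BMO}_d$ by their orbits. They also obtained a similar pair of implications for compactness. Dziuba\'nski and Hejna \cite{DHc} closed both gaps in favour of the Euclidean spaces. Bounds from $L^p$ to Triebel--Lizorkin spaces were characterised in \cite{HLLW2}.

Chen and Han \cite{CH} considered weights satisfying the $A_p$ condition on orbits of balls. Letting the radius tend to zero shows that such weights are comparable to $G$-invariant ones. They proved that $R_j$ is bounded on the corresponding spaces, and that $[b,R_j]$ maps $L^p(\mu)$ to $L^p(\lambda)$ if $b$ lies in the orbit BMO space with weight $\nu=(\mu/\lambda)^{1/p}$. In \cite[Remark 1.5]{CH} they state that the Euclidean space ${\rm BMO}_\nu$ is necessary when $\mu$ is radial, and they leave its sufficiency open.

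For the classical Riesz transforms, boundedness from $L^p(\mu)$ to $L^q(\lambda)$ is understood for all $p,q$ and all Muckenhoupt weights; see \cite{Bl,HLW,Hy,HOS,HLS,LLO}, and \cite{GLS} for spaces of homogeneous type. Our aim is a theorem of the same scope for $R_j$. It rests on a description of the kernel which keeps the reflected singularities apart.

Put $\overline R=R\cup\{0\}$ and $\sigma_0=\id$. For $\alpha\in\overline R$ and $B=B(z,r)$ let
\[
\theta_\alpha(B)=\theta_\alpha(z,r)=\Big(1+\frac{\|z-\sigma_\alpha z\|}r\Big)^{-\epsilon_\alpha},
\qquad
\epsilon_\alpha=\begin{cases}1,&\alpha_j\ne0,\\2,&\alpha_j=0.\end{cases}
\]
Thus $\theta_0=1$. A \emph{path} from $x$ is a sequence of roots $\beta_1,\dots,\beta_n$, $n\ge0$, with vertices $x^0=x$ and $x^i=\sigma_{\beta_i}x^{i-1}$. It \emph{represents} the element $\sigma_{\beta_n}\cdots\sigma_{\beta_1}$ of $G$. We set
\[
\Theta_\sigma(x,r)=\max\Big\{\prod_{i=1}^n\theta_{\beta_i}(x^{i-1},r):\ \text{the path represents }\sigma\Big\}.
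\]
Deleting a loop does not decrease the product, so the maximum is attained with $n<|G|$.

\begin{theorem}\label{th:kernel}
{\rm(i)} We have $R_j=U+V$, where $U$ is a Calder\'on--Zygmund operator on $(\RN,\|\cdot\|,d\omega)$ and $V$ is an integral operator whose kernel satisfies, almost everywhere,
\begin{equation}\label{eq:W}
|V(x,y)|\lesssim W(x,y):=\sum_{\sigma\ne\id}\ \sum_{k\in\mathbb Z:\ \|y-\sigma x\|\le2^k\le2\|x-\sigma x\|}\frac{\Theta_\sigma(x,2^k)}{\omega(B(x,2^k))}.
\end{equation}

{\rm(ii)} Let $B=B(z,r)$ and $\alpha\in\overline R$. If $x\in6B$, $y\in6\sigma_\alpha B$ and $2|x_j-y_j|\ge r+|z_j-(\sigma_\alpha z)_j|$, then the kernel of $R_j$ satisfies
\[
\sgn(x_j-y_j)R_j(x,y)\gtrsim\frac{\theta_\alpha(B)}{\omega(B)}.
\]
\end{theorem}

The first consequence is a description of the admissible weights. Let $\cA_p$ be the class of $w\in A_p$ such that
\begin{equation}\label{eq:Ap}
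\theta_\alpha(B)^p\,w(B)\le C\,w(\sigma_\alpha B)\qquad\text{for all balls $B$ and all }\alpha\in R.
\end{equation}

\begin{theorem}\label{th:weights}
Let $1<p<\infty$ and let $w$ be a weight. Then $R_j$ is bounded on $L^p(w)$ if and only if $w\in\cA_p$.
\end{theorem}

The class $\cA_p$ contains the invariant $A_p$ weights. It also contains weights which are not comparable to invariant ones, and it can be smaller than $A_p$ (Remark \ref{rem:power}).

Now let $b\in L^1_{\rm loc}(d\omega)$ be complex valued. Let $\cL_b$ consist of the bounded functions $f$ with bounded support such that $b$ is bounded on $\{f\ne0\}$. This class is dense in every weighted $L^p$ space with $p<\infty$. On it we define
\[
\cC_b^mf=\sum_{k=0}^m(-1)^k\binom mk b^{m-k}R_j(b^kf),
\]
so that $\cC^1_b=[b,R_j]$ and $\cC^{m+1}_b=[b,\cC^m_b]$. Put
\[
\Omega(E,F)=\frac1{\omega(E)\omega(F)}\int_E\int_F|b(x)-b(y)|\,d\omega(y)\,d\omega(x),\qquad \osc(E)=\av{|b-b_E|}E.
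\]
Given $m,p,q$ and weights $\mu,\lambda$, define
\[
\Phi_\alpha(B)=\theta_\alpha(B)\,\Omega(B,\sigma_\alpha B)^m\,\frac{\lambda(B)^{1/q}}{\mu(\sigma_\alpha B)^{1/p}},\qquad
\Phi(B)=\max_{\alpha\in\overline R}\Phi_\alpha(B).
\]
Since $\Omega(B,B)\approx\osc(B)$, the term $\Phi_0$ is the classical one. The main result is the following.

\begin{theorem}\label{th:main}
Let $1<p,q<\infty$, $m\ge1$, $\mu\in\cA_p$, $\lambda\in\cA_q$ and $b\in L^1_{\rm loc}(d\omega)$. Then
\[
\|\cC_b^m\|_{L^p(\mu)\to L^q(\lambda)}\approx\cN:=
\begin{cases}
\displaystyle\sup_B\Phi(B),&p\le q,\\[8pt]
\displaystyle\Big\|\sup_B\frac{\Phi(B)}{\omega(B)^{1/s}}\chi_B\Big\|_{L^s(d\omega)},&q<p,\quad\dfrac1s=\dfrac1q-\dfrac1p.
\end{cases}
\]
The constants do not depend on $b$, and the two sides may be infinite.
\end{theorem}

As in Bloom's theorem, the hypothesis on the weights says exactly that the operator itself is bounded on both spaces. It cannot be weakened to $\mu\in A_p$, $\lambda\in A_q$ (Remark \ref{rem:hyp}). Compactness is described by the same quantity.

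\begin{theorem}\label{th:compact}
Make the assumptions of Theorem \ref{th:main}. If $q<p$, then $\cC^m_b:L^p(\mu)\to L^q(\lambda)$ is compact whenever it is bounded. If $p\le q$, it is compact if and only if $\cN<\infty$ and $\Phi(B(z,r))\to0$ as $r+r^{-1}+\|z\|\to\infty$.
\end{theorem}

Two special cases show the role of the terms with $\alpha\ne0$. The first extends \eqref{eq:HLLW}, in the sharp form of \cite{DHc}, from $p=q$ to all exponents.

\begin{corollary}\label{cor:unweighted}
For $1<p,q<\infty$,
\[
\|[b,R_j]\|_{L^p(d\omega)\to L^q(d\omega)}\approx
\begin{cases}
\sup_B\omega(B)^{1/q-1/p}\osc(B),&p\le q,\\[2pt]
\inf_{c\in\mathbb C}\|b-c\|_{L^s(d\omega)},&q<p,\quad 1/s=1/q-1/p.
\end{cases}
\]
\end{corollary}

The second settles, for the Riesz transforms, the problem left open in \cite{CH}. Write $\|b\|_{{\rm BMO}_\nu}=\sup_B\osc(B)/\av\nu B$.

\begin{corollary}\label{cor:bloom}
Let $1<p<\infty$, let $\mu,\lambda\in A_p$ be $G$-invariant, and let $\nu=(\mu/\lambda)^{1/p}$. Then
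\[
\|[b,R_j]\|_{L^p(\mu)\to L^p(\lambda)}\approx\|b\|_{{\rm BMO}_\nu}+\sup_{B,\ \alpha\in R}\theta_\alpha(B)\frac{|b_B-b_{\sigma_\alpha B}|}{\av\nu B}.
\]
The second term can be omitted if $N=1$, or if $N=2$ and all roots are orthogonal to $e_j$. In every other case there are such weights and a function $b\in C_c^\infty\cap{\rm BMO}_\nu$ for which the commutator is unbounded.
\end{corollary}

The main external input is the sharp heat kernel estimate of Dziuba\'nski and Hejna \cite{DHh}. For the operator $U$ we follow the sparse method of Lerner, Ombrosi and Rivera-R\'ios \cite{Le,LOR1,LOR2}. The lower bounds use a complex form of the median method of \cite{LOR2,Hy} (compare \cite{WZ}) and, for $q<p$, random signs as in \cite{Hy,HLS}. What is new is the splitting of Theorem \ref{th:kernel}, the resulting sparse bound over pairs of cubes $(Q,\sigma Q)$, and the reduction from arbitrary $\sigma\in G$ to single reflections. We do not track the dependence of the constants on the weights.

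Section 2 contains the proof of Theorem \ref{th:kernel}. The upper and lower bounds in Theorems \ref{th:weights} and \ref{th:main} are proved in Sections 3 and 4. Section 5 treats compactness, and Section 6 the corollaries and examples.

\section{Proof of Theorem \ref{th:kernel}}

The measure $\omega$ is $G$-invariant and doubling, and
\begin{equation}\label{eq:vol}
\omega(B(x,r))\approx r^N\prod_{\alpha\in R}(|\langle\alpha,x\rangle|+r)^{\kappa(\alpha)}\ge r^{\mathbf N}.
\end{equation}
We write $M$ for its Hardy--Littlewood maximal operator and $(f,g)=\int fg\,d\omega$. The kernel $h_t(x,y)$ of $e^{t\Delta}$ is positive and symmetric, and $T_{j,x}h_t(x,y)=\frac{y_j-x_j}{2t}h_t(x,y)$ by \cite[Lemma 3.3]{DHa}. Hence the operators $-\pi^{-1/2}\int_\varepsilon^{1/\varepsilon}T_je^{t\Delta}t^{-1/2}dt$, which converge strongly to $R_j$ on $L^2(d\omega)$, have kernels whose moduli increase to that of
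\begin{equation}\label{eq:kernel}
R_j(x,y)=\frac{x_j-y_j}{\sqrt\pi}\int_0^\infty h_{r^2}(x,y)\frac{dr}{r^2}.
\end{equation}

In the next theorem, (a) and (b) are from \cite[Theorem 1.1, Propositions 3.1 and 3.2]{DHh}, and (c) is from \cite[Theorem 4.1]{ADH}.

\begin{theorem}[\cite{DHh,ADH}]\label{th:heat}
There is $c>0$ such that the following hold for all $x,y\in\RN$ and $r>0$.
\begin{itemize}
\item[(a)] There is a path $y^0,\dots,y^n$ from $y$, with $n\le2|G|$ and $\|x-y^n\|=d(x,y)$, such that
\[
h_{r^2}(x,y)\lesssim\frac{e^{-cd(x,y)^2/r^2}}{\omega(B(x,r))}\prod_{i=0}^{n-1}\Big(1+\frac{\|x-y^i\|}r\Big)^{-2}.
\]
\item[(b)] $h_{r^2}(x,y)\gtrsim\omega(B(x,r))^{-1}e^{-\|x-y\|^2/r^2}$, and for $\alpha\in R$,
\[
h_{r^2}(x,y)\gtrsim(1+\|x-y\|/r)^{-2}h_{r^2}(x,\sigma_\alpha y).
\]
\item[(c)] If $\|y-y'\|<r$, then $\displaystyle|h_{r^2}(x,y)-h_{r^2}(x,y')|\lesssim\frac{\|y-y'\|}r\,\frac{e^{-cd(x,y)^2/r^2}}{\omega(B(x,r))}$.
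\end{itemize}
\end{theorem}

To convert (a) into a bound by $\Theta_\sigma$ we use a metric form of Carter's lemma \cite[Lemma 2]{Ca}.

\begin{lemma}\label{lem:carter}
Let $\rho\in G$ be a product of $n$ reflections and let $x\in\RN$. Then $\rho$ is represented by a path from $x$ with at most $\min(n,N)$ steps, each of length $\lesssim\|x-\rho x\|$.
\end{lemma}

\begin{proof}
The fixed space $F$ of $\rho$ has codimension at most $\min(n,N)$. We claim that $\rho$ is a product of at most $\operatorname{codim}F$ reflections fixing $F$ pointwise. Let $\rho\ne\id$. The pointwise stabiliser of $F$ is generated by reflections \cite[Section 1.12]{Hu}, so some root $\alpha$ lies in $F^\perp$, which is the range of $\id-\rho$. Write $\alpha=v-\rho v$; then $v\notin F$. From $\|\rho v\|=\|v\|$ we get $\langle\alpha,v\rangle=1$, that is, $\sigma_\alpha v=\rho v$. So $\sigma_\alpha\rho$ fixes $F+\mathbb Rv$, and the claim follows by induction on the codimension.

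The average $z$ of the points $\rho^ix$ lies in $F$, and $\|x-z\|\le|G|\,\|x-\rho x\|$. Every vertex of the path given by the claim is at distance $\|x-z\|$ from $z$.
\end{proof}

\begin{lemma}\label{lem:Theta}
The function $\Theta_\sigma(x,r)\le1$ is nondecreasing in $r$. We have $\Theta_\sigma(x',r')\approx\Theta_\sigma(x,r)$ if $r'\approx r$ and $\|x-x'\|\lesssim r$, and $\Theta_\sigma(x,r)\approx1$ if $\|x-\sigma x\|\lesssim r$. Moreover,
\begin{equation}\label{eq:geom}
\sum_{k:\ 2^k\le\min(r,\,2\|x-\sigma x\|)}\Theta_\sigma(x,2^k)\lesssim\Theta_\sigma(x,r).
\end{equation}
\end{lemma}

\begin{proof}
The first two assertions hold for each factor $\theta_{\beta_i}$, and the third follows from Lemma \ref{lem:carter}. Let $2^k\le r_0:=\min(r,2\|x-\sigma x\|)$. An optimal path for $\Theta_\sigma(x,2^k)$ with fewer than $|G|$ steps has a step of length at least $r_0/(2|G|)$. The factor of this step at radius $2^k$ is $\lesssim2^k/r_0$ times its value at radius $r_0$, and the other factors are monotone. Thus $\Theta_\sigma(x,2^k)\lesssim(2^k/r_0)\Theta_\sigma(x,r)$, which gives \eqref{eq:geom}.
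\end{proof}

\begin{lemma}\label{lem:heat}
There is $c>0$ such that, for all $x,y$ and $r>0$,
\[
\frac{|x_j-y_j|}r\,h_{r^2}(x,y)\lesssim\frac{e^{-cd(x,y)^2/r^2}}{\omega(B(x,r))}\max_{\sigma:\ \|\sigma x-y\|=d(x,y)}\Theta_\sigma(x,r).
\]
\end{lemma}

\begin{proof}
Write $d=d(x,y)$. Apply the reflections of the path in Theorem \ref{th:heat}(a) to $x$ in reverse order. This gives a path $x^0,\dots,x^n$ from $x$ with $\|x^i-y^{n-i}\|=d$. It represents some $\sigma$ with $\|\sigma x-y\|=d$. With $D_i=1+\|x-x^i\|/r$, the product in (a) is at most $(1+d/r)^{2n}\prod_{i=1}^nD_i^{-2}$.

We claim that $\sigma$ is also represented by a path from $x$ whose step lengths $\ell_k$ satisfy
\[
\prod_k(1+\ell_k/r)\le C^n\prod_{i=1}^nD_i.
\]
This is trivial for $n=0$. Otherwise let $a<n$ be the largest index with $D_a\le D_n$; it exists since $D_0=1$. Then $\|x^a-x^n\|\le2rD_n$. By Lemma \ref{lem:carter}, the part of the path from $x^a$ to $x^n$ can be replaced by at most $n-a$ steps with $1+\ell_k/r\le CD_n$. Since $D_n\le D_i$ for $a<i\le n$, the claim follows by induction, applied to $x^0,\dots,x^a$.

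On the new path only the steps along roots $\beta$ with $\epsilon_\beta=1$ change the $j$th coordinate. Hence $|x_j-y_j|/r$ is at most $1+d/r$ times the product of the factors $1+\ell_k/r$ over these steps. Therefore
\[
\frac{|x_j-y_j|}r\prod_k(1+\ell_k/r)^{-2}\le(1+d/r)\,\Theta_\sigma(x,r).
\]
The powers of $1+d/r$ are absorbed by the Gaussian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:kernel}]
Write $d=d(x,y)$ and $D=\|x-y\|$. Choose a Lipschitz function $0\le\psi\le1$ with $\psi=0$ on $[0,\frac14]$ and $\psi=1$ on $[\frac12,1]$. Put $U(x,y)=R_j(x,y)\psi(d/D)$ and $V(x,y)=R_j(x,y)-U(x,y)$.

\emph{The kernel $V$.} We may assume $0<d\le D/2$. Every $\sigma$ with $\|\sigma x-y\|=d$ then satisfies $D/2\le\|x-\sigma x\|\le3D/2$. Split the integral \eqref{eq:kernel} at $d$ and $D/2$. Use Lemma \ref{lem:heat} and doubling for $r\le D/2$, and use $h_{r^2}(x,y)\lesssim\omega(B(x,D))^{-1}$ for $r>D/2$. This gives
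\[
|R_j(x,y)|\lesssim\sum_{\sigma:\ \|\sigma x-y\|=d}\bigg(\frac{\Theta_\sigma(x,d)}{\omega(B(x,d))}+\int_d^{D/2}\frac{\Theta_\sigma(x,r)}{\omega(B(x,r))}\frac{dr}r\bigg)+\frac1{\omega(B(x,D))}.
\]
Since $\Theta_\sigma(x,D)\approx1$ for these $\sigma$, each term is $\lesssim W(x,y)$. This proves \eqref{eq:W}. By \eqref{eq:geom},
\begin{equation}\label{eq:VM}
\int W(x,y)|f(y)|\,d\omega(y)\lesssim\sum_{\sigma\in G}Mf(\sigma x).
\end{equation}
So $V$ and $U:=R_j-V$ are bounded on $L^2(d\omega)$.

\emph{The kernel $U$.} By doubling,
\[
\int_0^\infty\frac{e^{-cD^2/r^2}}{\omega(B(x,r))}\frac{dr}{r^{1+a}}\lesssim\frac{D^{-a}}{\omega(B(x,D))},\qquad a=1,2.
\]
Hence $|R_j(x,y)|\lesssim\omega(B(x,D))^{-1}$ when $d\gtrsim D$, which is the size condition for $U$. Let $\|y-y'\|\le D/16$, and suppose that $U(x,y)$ or $U(x,y')$ is nonzero. Then $d(x,y)$ and $d(x,y')$ are at least $D/6$. The estimate in Theorem \ref{th:heat}(c) therefore holds for all $r$, with $D$ in the exponent and a smaller $c$; for $r\le\|y-y'\|$ it follows from (a). Also $\psi(d/D)$ changes by $O(\|y-y'\|/D)$. Thus
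\[
|U(x,y)-U(x,y')|\lesssim\frac{\|y-y'\|}D\,\frac1{\omega(B(x,D))}.
\]
Regularity in $x$ follows from $U(y,x)=-U(x,y)$.

If $f,g\in L^2(d\omega)$ have disjoint compact supports, then $R_j(x,y)f(y)g(x)$ is integrable, by the size condition and \eqref{eq:VM}. Dominated convergence gives
\begin{equation}\label{eq:rep}
(R_jf,g)=\iint R_j(x,y)f(y)g(x)\,d\omega(y)\,d\omega(x),
\end{equation}
even if the orbits of the supports meet. So $U(x,y)$ is the kernel of $U$, and (i) is proved.

\emph{The lower bound.} In (ii) we have $\|x-\sigma_\alpha y\|\le12r$. Put $L=1+\|z-\sigma_\alpha z\|/r$. Theorem \ref{th:heat}(b) gives $h_{t^2}(x,y)\gtrsim L^{-2}/\omega(B)$ for $r\le t\le2r$. Since $|z_j-(\sigma_\alpha z)_j|=|\alpha_j|\,\|z-\sigma_\alpha z\|/\sqrt2$, we also have $|x_j-y_j|\gtrsim rL^{2-\epsilon_\alpha}$. Now (ii) follows from \eqref{eq:kernel}.
\end{proof}

\section{Proof of Theorems \ref{th:weights} and \ref{th:main}: Upper bounds}

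We use the $3^N$ dyadic grids
\[
\mathscr D^v=\{2^k([0,1)^N+n+(-1)^kv):k\in\mathbb Z,\ n\in\mathbb Z^N\},\qquad v\in\{0,\tfrac13,\tfrac23\}^N.
\]
Every cube with sides parallel to the axes and of side less than $2^k/3$ lies in a cube of side $2^k$ from one of them. For a cube $Q$, possibly rotated, $B_Q$ is the concentric ball of radius $\sqrt N\ell(Q)$. We write $\Theta_\sigma(Q)$ for the value of $\Theta_\sigma$ at the centre and radius of $B_Q$.

A family of cubes or balls is \emph{sparse} if there are disjoint sets $E_Q\subset Q$ with $\omega(E_Q)\ge\eta\,\omega(Q)$. The constant $\eta>0$ will depend only on $N,R,\kappa$. A dyadic family is sparse if $\sum_{Q\subset K}\omega(Q)\lesssim\omega(K)$ for each of its members $K$ \cite{LN,Ha}.

We write $w'=w^{1-p'}$, $\mu'=\mu^{1-p'}$ and $\lambda'=\lambda^{1-q'}$. If $w\in A_p$, then $w$ is doubling, $w'\in A_{p'}$, $w(Q)^{1/p}w'(Q)^{1/p'}\approx\omega(Q)$, $w(Q)\lesssim w(E_Q)$, and $M$ is bounded on $L^p(w)$. In particular, for sparse $\cS$,
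\begin{equation}\label{eq:emb}
\sum_{Q\in\cS}\av{|f|}Q^p\,w(Q)\lesssim\int(Mf)^pw\,d\omega\lesssim\|f\|_{L^p(w)}^p.
\end{equation}

For $m\ge0$, an operator $S$ and $f\in\cL_b$, define $S^m_bf$ by the formula for $\cC^m_bf$ with $S$ in place of $R_j$. Put
\[
\Lambda_{\cS,\sigma}(f,g)=\sum_{Q\in\cS}\frac{\Theta_\sigma(Q)}{\omega(Q)}\int_Q\int_{\sigma Q}\big(|b(x)-b_{\sigma Q}|+|b(y)-b_{\sigma Q}|\big)^m|f(y)g(x)|\,d\omega(y)\,d\omega(x).
\]

\begin{proposition}\label{prop:sparse}
Let $m\ge0$ and $\delta\in2^{\mathbb Z}$. Then $R_j=S^\delta+K^\delta$, with the following properties.
\begin{itemize}
\item[(i)] $K^\delta$ is an integral operator with a bounded kernel, which vanishes if $\|x\|,\|y\|<\delta/4$.
\item[(ii)] For $f,g\in\cL_b$, the quantity $|((S^\delta)^m_bf,g)|$ is at most a constant times the sum of a bounded number of forms $\Lambda_{\cS,\sigma}(f,g)$. Here $\sigma\in G$, and each $\cS$ is a sparse family in one grid whose cubes have side at most $16\delta$. The bounds do not depend on $\delta,b,f,g$.
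\end{itemize}
\end{proposition}

By (i), $(\cC^m_bf,g)=((S^\delta)^m_bf,g)$ when $\delta$ is large. So (ii) is also a sparse bound for $\cC^m_b$.

\begin{proof}
Let $W^\delta$ be the part of \eqref{eq:W} with $2^k\le\delta$. Let $V^\delta$ have the kernel $VW^\delta/W$, taken to be $0$ where $W=0$. Put
\[
U^\delta f=\sum_{Q\in\mathscr D^0,\ \ell(Q)=\delta}\chi_QU(f\chi_{3Q}),\qquad S^\delta=U^\delta+V^\delta.
\]
By \eqref{eq:vol} and \eqref{eq:geom}, the kernels of $U-U^\delta$ and $V-V^\delta$ are $O(\delta^{-\mathbf N})$. Both vanish if $\|x\|,\|y\|<\delta/4$. This is (i).

\emph{The operator $U^\delta$.} The operators $U$ and
\[
\mathcal Mf(x)=\sup_{Q\ni x}\|U(f\chi_{(3Q)^c})\|_{L^\infty(Q)}
\]
are of weak type $(1,1)$. Indeed, $\mathcal Mf$ is dominated by $Mf$ plus the maximal truncation of $U$; see \cite{Le} and \cite[Chapter I]{St}.

For $Q\in\mathscr D^0$ choose a cube $\widehat Q\supset3Q$ of side $16\ell(Q)$ in one of the grids. Put $c_Q=b_{\widehat Q}$ and $f_k=(b-c_Q)^kf\chi_{3Q}$ for $0\le k\le m$. Given $\varepsilon>0$, for $A$ large the set
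\[
E=\bigcup_{k=0}^m\{x\in Q:|Uf_k(x)|+\mathcal Mf_k(x)>A\av{|f_k|}{3Q}\}
\]
has measure at most $\varepsilon\,\omega(Q)$. Let $Q_i$ be the maximal dyadic subcubes of $Q$ with $\omega(Q_i\cap E)>2\varepsilon\,\omega(Q_i)$. They cover almost all of $E$, and $\sum\omega(Q_i)\le\omega(Q)/2$. By doubling, no $Q_i$ is contained in $E$ if $\varepsilon$ is small. Hence $|Uf_k|\le A\av{|f_k|}{3Q}$ almost everywhere on $Q\setminus\bigcup Q_i$, and $|U(f_k\chi_{(3Q_i)^c})|\le A\av{|f_k|}{3Q}$ almost everywhere on $Q_i$. The commutator is unchanged when $b$ is replaced by $b-c_Q$. So, for almost every $x\in Q$,
\begin{align*}
|U_b^m(f\chi_{3Q})(x)|\le{}&\frac A{\omega(3Q)}\int_{3Q}\big(|b(x)-c_Q|+|b(y)-c_Q|\big)^m|f(y)|\,d\omega(y)\\
&+\sum_i|U_b^m(f\chi_{3Q_i})(x)|\chi_{Q_i}(x).
\end{align*}
Iterate this, starting from the cubes of side $\delta$. The selected cubes form a sparse family. Each $\widehat Q$ arises from boundedly many $Q$, so the cubes $\widehat Q$ form $3^N$ sparse families. This bounds $|((U^\delta)^m_bf,g)|$ by forms with $\sigma=\id$.

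\emph{The operator $V^\delta$.} The closed ball $\overline B(x,2^k)$ lies in a cube of side $2^{k+3}$ from one of the grids. Hence
\[
W^\delta(x,y)\lesssim\sum_{v}\sum_{\sigma\ne\id}\ \sum_{\substack{Q\in\mathscr D^v\\ \ell(Q)/8\le\min(\delta,\,2\|x-\sigma x\|)}}\frac{\Theta_\sigma(x,\ell(Q)/8)}{\omega(Q)}\chi_Q(x)\chi_{\sigma Q}(y).
\]
Fix $v$ and $\sigma$, and select all cubes of side $8\delta$ in $\mathscr D^v$. Whenever $I$ is selected, select also the maximal dyadic $J\subset I$ such that $\av u{\sigma J}>4\av u{\sigma I}$ for $u=|f|$ or for $u=|b-b_{\sigma I}|^m|f|$. The resulting family $\cS$ is sparse. If $I$ is the smallest selected cube containing $Q$, then
\[
\frac1{\omega(Q)}\int_{\sigma Q}|b(x)-b(y)|^m|f(y)|\,d\omega(y)\lesssim\frac1{\omega(I)}\int_{\sigma I}\big(|b(x)-b_{\sigma I}|+|b(y)-b_{\sigma I}|\big)^m|f(y)|\,d\omega(y).
\]
For fixed $x\in I$, Lemma \ref{lem:Theta} shows that the sum of $\Theta_\sigma(x,\ell(Q)/8)$ over the admissible $Q$ with $x\in Q\subset I$ is $\lesssim\Theta_\sigma(I)$. Integration against $|g|$ gives the bound $\Lambda_{\cS,\sigma}(f,g)$.
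\end{proof}

From now on $s=\infty$ if $p\le q$, so that $1/s+1/p+1/q'\ge1$ in all cases. Let $\mu\in A_p$, $\lambda\in A_q$ and $a_Q\ge0$, and let $\cS$ be sparse. From $\omega(Q)\le\lambda(Q)^{1/q}\lambda'(Q)^{1/q'}$, H\"older's inequality and \eqref{eq:emb} we obtain
\begin{equation}\label{eq:holder}
\sum_{Q\in\cS}a_Q\av{|f|}{\sigma Q}\av{|g|}Q\,\omega(Q)\lesssim\Big\|\Big(a_Q\frac{\lambda(Q)^{1/q}}{\mu(\sigma Q)^{1/p}}\Big)_{Q\in\cS}\Big\|_{\ell^s}\|f\|_{L^p(\mu)}\|g\|_{L^{q'}(\lambda')}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:weights}: sufficiency]
Let $w\in\cA_p$. Applying \eqref{eq:Ap} along an optimal path gives $\Theta_\sigma(Q)w(Q)^{1/p}\lesssim w(\sigma Q)^{1/p}$. So by \eqref{eq:holder}, with $p=q$ and $\mu=\lambda=w$, the operators
\begin{equation}\label{eq:A}
A_{\cS,\sigma}f=\sum_{Q\in\cS}\Theta_\sigma(Q)\av f{\sigma Q}\chi_Q
\end{equation}
are uniformly bounded on $L^p(w)$. Now apply Proposition \ref{prop:sparse} with $m=0$ and $b=0$.
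\end{proof}

For commutators we need a variant of \cite[Lemma 5.1]{LOR1}; compare also \cite{LOR2,LLO}.

\begin{lemma}\label{lem:osc}
Let $m\ge1$ and let $\cS$ be a finite sparse family in a dyadic grid, possibly rotated. There is a sparse family $\widetilde\cS$ of dyadic subcubes of cubes of $\cS$ with the following property. If $a_Q\ge0$, $H=\sum_{Q\in\cS}a_Q\chi_Q$, $u\ge0$ and $A=A_{\widetilde\cS,\id}$, then
\[
\sum_{Q\in\cS}a_Q\int_Q|b-b_Q|^mu\,d\omega\lesssim\sum_{i=1}^m\ \sum_{I\in\widetilde\cS:\ \av uI>0}\osc(I)^m\av{A^{i-1}H}I\av{A^{m-i}u}I\,\omega(I).
\]
\end{lemma}

\begin{proof}
Select the maximal cubes of $\cS$. The children of a selected cube $I$ are the maximal dyadic $J\subsetneq I$ such that $J\in\cS$ or $\av{|b-b_I|}J>2\osc(I)$, and they are selected in turn. This defines $\widetilde\cS\supset\cS$.

The children of $I$ which are not in $\cS$ have total measure at most $\omega(I)/2$. Let $\Sigma_n$ be the sum of the measures of $K\in\widetilde\cS$ and its first $n$ generations of descendants. Then $\Sigma_n\le(1+\eta^{-1})\omega(K)+\Sigma_n/2$. So $\widetilde\cS$ is sparse.

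By maximality and doubling, $|b_J-b_I|\lesssim\osc(I)$ for each child $J$, and $|b-b_I|\le2\osc(I)$ almost everywhere on $I$ outside the children. Iteration gives
\[
|b-b_Q|\chi_Q\lesssim\sum_{I\in\widetilde\cS,\ I\subset Q}\osc(I)\chi_I\qquad\text{a.e.},\quad Q\in\cS.
\]
Raise this to the power $m$, order the cubes by inclusion, and use $t_1\cdots t_m\le\sum t_i^m$. The left side of the asserted inequality is then at most a constant times
\[
\sum_{i=1}^m\ \sum_{Q\supset I_1\supset\dots\supset I_m}a_Q\osc(I_i)^m\int_{I_m}u\,d\omega,\qquad Q\in\cS,\quad I_k\in\widetilde\cS.
\]
Fix $i$ and $I_i=I$; only cubes with $\av uI>0$ contribute. By induction on the length of the chain,
\[
\sum_{Q\supset I_1\supset\dots\supset I_{i-1}\supset I}a_Q\le\inf_IA^{i-1}H,\qquad
\sum_{I\supset I_{i+1}\supset\dots\supset I_m}\int_{I_m}u\,d\omega\le\int_IA^{m-i}u\,d\omega.
\]
The lemma follows.
\end{proof}

For a collection $\cB$ of balls, let $\cN(\cB)$ be defined like $\cN$, with the supremum restricted to $\cB$. If $\cS$ is sparse and $\tau\in G$, the disjointness of the sets $\tau E_Q$ gives
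\begin{equation}\label{eq:ls}
\|(\Phi(\tau B_Q))_{Q\in\cS}\|_{\ell^s}\lesssim\cN(\cB)\qquad\text{provided that all }\tau B_Q\in\cB.
\end{equation}
The next proposition and Proposition \ref{prop:sparse} give the upper bound in Theorem \ref{th:main}.

\begin{proposition}\label{prop:upper}
Let $m\ge1$, $\mu\in\cA_p$ and $\lambda\in\cA_q$, and let $\cS$ be a sparse family in one grid. Then
\[
\Lambda_{\cS,\sigma}(f,g)\lesssim\cN(\cB)\,\|f\|_{L^p(\mu)}\|g\|_{L^{q'}(\lambda')}.
\]
Here $\cB$ may be the collection of all balls of radius at most $\sqrt N\sup_{Q\in\cS}\ell(Q)$. If $f$ and $g$ vanish on $B(0,L)$, it may also be the collection of all balls not contained in $B(0,L)$.
\end{proposition}

\begin{proof}
We may assume that $\cS$ is finite and that $\av{|g|}Q>0$ for $Q\in\cS$. Since $|b_Q-b_{\sigma Q}|\lesssim\Omega(B_Q,\sigma B_Q)$, we have $\Lambda_{\cS,\sigma}(f,g)\lesssim{\rm I}+{\rm II}+{\rm III}$, where
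\begin{align*}
{\rm I}&=\sum_Q\Theta_\sigma(Q)\Omega(B_Q,\sigma B_Q)^m\av{|f|}{\sigma Q}\av{|g|}Q\,\omega(Q),\\
{\rm II}&=\sum_Q\Theta_\sigma(Q)\av{|f|}{\sigma Q}\int_Q|b-b_Q|^m|g|\,d\omega,\\
{\rm III}&=\sum_Q\Theta_\sigma(Q)\av{|g|}Q\int_{\sigma Q}|b-b_{\sigma Q}|^m|f|\,d\omega.
\end{align*}

For I we show that, with $B=B_Q$,
\begin{equation}\label{eq:reduce}
\Theta_\sigma(Q)\,\Omega(B,\sigma B)^m\frac{\lambda(B)^{1/q}}{\mu(\sigma B)^{1/p}}\lesssim\max_{\tau\in G}\Phi(\tau B).
\end{equation}
This is clear for $\sigma=\id$. Otherwise take an optimal path $\beta_1,\dots,\beta_n$ with $n<|G|$. Put $B_0=B$, $B_k=\sigma_{\beta_k}B_{k-1}$ and $t_k=\theta_{\beta_k}(B_{k-1})$. The function $\Omega$ satisfies the triangle inequality, so $\Omega(B_0,B_n)\le n\,\Omega(B_{i-1},B_i)$ for some $i$. Condition \eqref{eq:Ap}, for $\lambda$ before the $i$th step and for $\mu$ after it, gives
\[
\lambda(B_0)^{1/q}\prod_{k<i}t_k\lesssim\lambda(B_{i-1})^{1/q},\qquad
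\mu(B_n)^{-1/p}\prod_{k>i}t_k\lesssim\mu(B_i)^{-1/p}.
\]
Hence the left side of \eqref{eq:reduce} is $\lesssim\Phi_{\beta_i}(B_{i-1})$. The bound for I now follows from \eqref{eq:holder} and \eqref{eq:ls}.

For II we apply Lemma \ref{lem:osc} with $H=A_{\cS,\sigma}|f|$ and $u=|g|$. The operators \eqref{eq:A} are bounded on $L^p(\mu)$ and $L^q(\lambda)$, so their adjoints are bounded on $L^{q'}(\lambda')$. As $A$ is self-adjoint,
\[
\|A^{i-1}H\|_{L^p(\mu)}\lesssim\|f\|_{L^p(\mu)},\qquad\|A^{m-i}u\|_{L^{q'}(\lambda')}\lesssim\|g\|_{L^{q'}(\lambda')}.
\]
Also $\osc(I)^m\lambda(I)^{1/q}\mu(I)^{-1/p}\lesssim\Phi_0(B_I)$. So \eqref{eq:holder} with $\sigma=\id$ and \eqref{eq:ls} bound II.

The term III is treated in the same way, with the family $\sigma\cS$, $H=A_{\cS,\sigma}^*|g|\in L^{q'}(\lambda')$ and $u=|f|\in L^p(\mu)$.

Every ball used above is an image under $G$ of some $B_I$, where $\ell(I)\le\sup_\cS\ell(Q)$ and one of $f,g$ does not vanish on $I$. So it belongs to $\cB$ in both cases.
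\end{proof}

\section{Proof of Theorems \ref{th:weights} and \ref{th:main}: Lower bounds}

Let $B=B(z,r)$, $\alpha\in\overline R$ and $\sigma=\sigma_\alpha$. Choose $e=\pm e_j$ with $\langle z-\sigma z,e\rangle\ge0$. Put $B^+=B+5re$ and $B^-=\sigma B-5re$. For each of the three pairs
\begin{equation}\label{eq:pairs}
(E,F)=(B,B^-),\quad(B^+,B^-),\quad(B^+,\sigma B),
\end{equation}
we have $\langle x-y,e\rangle\ge3r+|z_j-(\sigma z)_j|$ on $E\times F$. By Theorem \ref{th:kernel}(ii), the kernel $R_j(x,y)$ has constant sign on $E\times F$ and modulus $\gtrsim\theta_\alpha(B)/\omega(B)$. Formula \eqref{eq:rep} applies to functions supported in $F$ and $E$.

\begin{proof}[Proof of Theorem \ref{th:weights}: necessity]
Let $(E,F)$ be one of these pairs and let $f=\min(w',n)\chi_F$. Then $|R_jf|\gtrsim\theta_\alpha(B)\av fF$ on $E$, and $\|f\|_{L^p(w)}^p\le\int_Ff\,d\omega$. Letting $n\to\infty$, we get
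\begin{equation}\label{eq:test}
\theta_\alpha(B)\av wE^{1/p}\av{w'}F^{1/p'}\lesssim1.
\end{equation}
For $\alpha=0$ both signs of $e$ are allowed. So \eqref{eq:test} holds for $(B,B')$ and for $(B',B)$, where $B'=B+5re_j$. Multiply these two inequalities and use $\av w{B'}^{1/p}\av{w'}{B'}^{1/p'}\ge1$. This shows that $w\in A_p$; in particular $w$ is doubling. Now \eqref{eq:test} for the pair $(B,B^-)$ and H\"older's inequality give $\theta_\alpha(B)^pw(B)\lesssim w(B^-)\lesssim w(\sigma_\alpha B)$.
\end{proof}

The next lemma replaces the median of a real symbol.

\begin{lemma}\label{lem:median}
Let $m\ge1$ and let $E,F$ be balls. There are sets $E'\subset E$ and $F'\subset F$ on which $b$ is bounded, and a number $\zeta$ with $|\zeta|=1$, such that $\operatorname{Re}[\zeta(b(x)-b(y))^m]\ge\frac12|b(x)-b(y)|^m$ on $E'\times F'$ and
\[
\int_{E'}\int_{F'}|b(x)-b(y)|^m\,d\omega(y)\,d\omega(x)\gtrsim\Omega(E,F)^m\,\omega(E)\,\omega(F).
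\]
\end{lemma}

\begin{proof}
We may assume $\Omega(E,F)=1$ and $b_F=0$. Regard $X=b(x)$ and $Y=b(y)$ as independent random variables on $E\times F$ with the normalised measure. Then $\mathbb E|X-Y|=1$, $\mathbb E|X|\le1$ and $\mathbb E|Y|\le2$. By Jensen's inequality it suffices to find $E',F'$, with $b$ bounded on them, such that $X-Y$ stays in a sector of opening $1/m$ on $E'\times F'$ and $\mathbb E(|X-Y|\chi_{E'\times F'})\gtrsim1$. Let $A=100m$.

Suppose that $\mathbb E(|X|\chi_{\{|X|>A\}})\ge1/16$. Take $F'=\{|Y|\le4\}$, which has probability at least $1/2$. Take $E'=\{A<|X|\le A',\ \arg X\in\Gamma\}$, where the arc $\Gamma$ of length $1/(2m)$ and the large number $A'$ are chosen so that $\mathbb E(|X|\chi_{E'})\gtrsim1$. These sets have the required properties. The same argument works if $\mathbb E(|Y|\chi_{\{|Y|>A\}})\ge1/16$.

In the remaining case the event $\max(|X|,|Y|)>A$ contributes at most $1/4$ to $\mathbb E|X-Y|$. So the event $\{|X|,|Y|\le A,\ |X-Y|>1/2\}$ contributes at least $1/4$. Partition the disc of radius $A$ into $O(A^4)$ sets of diameter at most $1/A$. Some pair of them carries a fixed part of this contribution. Let $E'$ and $F'$ be their preimages. On $E'\times F'$ the value $X-Y$ is within $2/A$ of a fixed number of modulus greater than $1/2$.
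\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}: lower bound]
Write $\cC=\cC^m_b$ and let $\|\cC\|$ be its norm. By the triangle inequality for $\Omega$, one of the pairs \eqref{eq:pairs} satisfies $\Omega(E,F)\ge\frac13\Omega(B,\sigma B)$. For this pair, \eqref{eq:rep} and Lemma \ref{lem:median} give
\[
|(\cC\chi_{F'},\chi_{E'})|\gtrsim\theta_\alpha(B)\,\Omega(B,\sigma B)^m\,\omega(B).
\]
Since $\lambda(B)^{1/q}\lambda'(B)^{1/q'}\approx\omega(B)$, normalising gives $f_B,g_B\in\cL_b$ with
\begin{equation}\label{eq:fB}
|f_B|\le\frac{\chi_{6\sigma B}}{\mu(\sigma B)^{1/p}},\qquad|g_B|\le\frac{\chi_{6B}}{\lambda'(B)^{1/q'}},\qquad(\cC f_B,g_B)\gtrsim\Phi_\alpha(B).
\end{equation}
By doubling, $\Phi_\alpha(B)\lesssim\|\cC\|$. This finishes the case $p\le q$.

Let $q<p$ and fix $\alpha$. Let $\{B_i\}$ be a finite sparse family of balls, and put $\phi_i=\Phi_\alpha(B_i)$. With independent random signs $\varepsilon_i$, set
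\[
f=\sum_i\varepsilon_i\phi_i^{s/p}f_{B_i},\qquad g=\sum_i\varepsilon_i\phi_i^{s/q'}g_{B_i}.
\]
Since $s/p+s/q'=s-1$, we have $\mathbb E(\cC f,g)\gtrsim\sum\phi_i^s$. For $u\ge0$, H\"older's inequality and \eqref{eq:emb} for $\mu'$ give
\[
(|f|,u)\lesssim\sum_i\phi_i^{s/p}\av u{6\sigma B_i}\,\mu'(6\sigma B_i)^{1/p'}\lesssim\Big(\sum_i\phi_i^s\Big)^{1/p}\|u\|_{L^{p'}(\mu')}.
\]
So $\|f\|_{L^p(\mu)}\lesssim(\sum\phi_i^s)^{1/p}$, and likewise $\|g\|_{L^{q'}(\lambda')}\lesssim(\sum\phi_i^s)^{1/q'}$. Therefore
\begin{equation}\label{eq:sparselower}
\Big(\sum_i\Phi_\alpha(B_i)^s\Big)^{1/s}\lesssim\|\cC\|.
\end{equation}

Every ball $B$ lies in a cube $Q$ of comparable size from one of the grids, and then $\Phi_\alpha(B)\lesssim\Phi_\alpha(B_Q)$. By monotone convergence it therefore suffices to bound in $L^s(d\omega)$ the function
\[
H=\max_{Q\in\mathcal F}\Phi_\alpha(B_Q)\,\omega(Q)^{-1/s}\chi_Q,
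\]
where $\mathcal F$ is a finite family in one grid. Let $O_k=\{H>4^k\}$ and $\Sigma=\sum_k4^{ks}\omega(O_k)<\infty$. The set $O_k$ is the disjoint union of the maximal $Q\in\mathcal F$ with $\Phi_\alpha(B_Q)\omega(Q)^{-1/s}>4^k$. Call such a cube good if $\omega(Q\cap O_{k+1})\le\omega(Q)/2$. The other cubes contribute at most
\[
2\sum_k4^{ks}\omega(O_{k+1})=2\cdot4^{-s}\Sigma\le\Sigma/2
\]
to $\Sigma$. The good cubes of all levels form a sparse family, with $E_Q=Q\setminus O_{k+1}$. By \eqref{eq:sparselower},
\[
\|H\|_{L^s(d\omega)}^s\lesssim\Sigma\le2\sum_{Q\text{ good}}\Phi_\alpha(B_Q)^s\lesssim\|\cC\|^s.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th:compact}: The compactness of $\cC^m_b$}

We write $\cC=\cC_b^m$. The classical results are due to Uchiyama \cite{Uc}; see \cite{HOS} for weights and \cite{HLTY} for $q<p$.

\medskip\noindent\textbf{Necessity.}
Let $p\le q$ and let $\cC$ be compact. Then $\cN<\infty$ by Theorem \ref{th:main}. The functions $f_B$ in \eqref{eq:fB} are bounded in $L^p(\mu)$, and for a fixed ball $K$,
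\[
\int_K|f_B|\,\mu\,d\omega\lesssim\frac{\mu(K\cap6\sigma B)}{\mu(6\sigma B)^{1/p}}.
\]
The right side tends to $0$ as $r+r^{-1}+\|z\|\to\infty$. Indeed, either $\mu(K\cap6\sigma B)\to0$, or, along a subsequence, $r\to\infty$ and $6\sigma B$ meets $K$, in which case $\mu(6\sigma B)\to\infty$ by doubling. So $f_B\to0$ weakly, and $\Phi_\alpha(B)\lesssim\|\cC f_B\|_{L^q(\lambda)}\to0$.

\medskip\noindent\textbf{Sufficiency.}
Assume $\cN<\infty$ and, if $p\le q$, the vanishing condition. Let $\cB_\delta$ consist of the balls of radius at most $16\sqrt N\delta$, and $\cB^L$ of the balls not contained in $B(0,L)$. We claim that
\begin{equation}\label{eq:vanish}
\lim_{\delta\to0}\cN(\cB_\delta)=\lim_{L\to\infty}\cN(\cB^L)=0.
\end{equation}
For $p\le q$ this is the hypothesis. For $q<p$ it suffices, by dominated convergence, to show that the two maximal functions tend to $0$ almost everywhere. We have
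\[
\omega(B)^{-1/s}\Phi_\alpha(B)=\theta_\alpha(B)\,\Omega(B,\sigma_\alpha B)^m\av\lambda B^{1/q}\av\mu{\sigma_\alpha B}^{-1/p}.
\]
For almost every $x$, as $B\ni x$ shrinks, all factors stay bounded, $\Omega(B,B)\to0$, and $\theta_\alpha(B)\to0$ for $\alpha\ne0$. This gives the first limit. The second follows since $\Phi(B)\le\cN$, while $\omega(B)\to\infty$ for $x\in B\in\cB^L$ as $L\to\infty$.

Next we show that
\begin{equation}\label{eq:u}
u:=(1+|b|)^m(1+\|\cdot\|)^{-\mathbf N}\in L^q(\lambda)\cap L^{p'}(\mu').
\end{equation}
Let $Q_k$, $k\ge0$, be the cube of side $2^k$ containing $0$ in the grid with $v=(\frac13,\dots,\frac13)$. These cubes form a sparse family $\cS$, and $\sum_k\chi_{Q_k}/\omega(Q_k)\approx(1+\|\cdot\|)^{-\mathbf N}$. Choose $F\subset Q_0$ of positive measure on which $|b|\le A$ for some $A\geq1$. Then $\Lambda_{\cS,\id}(\chi_F,g)$ and $\Lambda_{\cS,\id}(g,\chi_F)$ are both $\gtrsim\int_{\{|b|>2A\}}u|g|\,d\omega$. By Proposition \ref{prop:upper} and duality, $u\chi_{\{|b|>2A\}}$ lies in both spaces. On the remaining set $u\lesssim M\chi_{Q_0}$. This proves \eqref{eq:u}.

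An operator whose kernel is $O(u(x)u(y))$ is compact from $L^p(\mu)$ to $L^q(\lambda)$. Indeed, by \eqref{eq:u} it maps a weakly null sequence to a sequence which tends to $0$ almost everywhere and is dominated by a multiple of $u$. Note also that $|b(x)-b(y)|^m\le(1+|b(x)|)^m(1+|b(y)|)^m$.

Let $E,F$ be bounded sets. By Proposition \ref{prop:sparse}(i), $\chi_E(K^\delta)^m_b\chi_F$ has such a kernel. By Propositions \ref{prop:sparse}(ii) and \ref{prop:upper}, $(S^\delta)^m_b$ has norm $\lesssim\cN(\cB_\delta)$. So $\chi_E\cC\chi_F$ is compact, by \eqref{eq:vanish}.

Finally let $O=B(0,L)$ and $O'=B(0,3L)$. For $x\in O$ and $y\notin O'$ we have $d(x,y)\ge\|x-y\|/2$, and hence $|R_j(x,y)|=|R_j(y,x)|\lesssim\|y\|^{-\mathbf N}$. So $\chi_O\cC\chi_{(O')^c}$ and $\chi_{(O')^c}\cC\chi_O$ are compact. It follows that $\cC-\chi_{O^c}\cC\chi_{O^c}$ is compact. By Propositions \ref{prop:sparse} and \ref{prop:upper}, the norm of $\chi_{O^c}\cC\chi_{O^c}$ is $\lesssim\cN(\cB^L)$, which tends to $0$. Thus $\cC$ is compact. \qed

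\section{Proof of Corollaries \ref{cor:unweighted} and \ref{cor:bloom}, and examples}

\begin{proof}[Proof of Corollary \ref{cor:unweighted}]
Let $q<p$, and put $b^\sharp=\sup_B\osc(B)\chi_B$. For every constant $c$,
\[
b^\sharp(x)\le\sup_{B\ni x}\omega(B)^{-1/s}\Phi(B)\lesssim\sum_{\sigma\in G}M(b-c)(\sigma x).
\]
So $\|b^\sharp\|_{L^s}\le\cN\lesssim\inf_c\|b-c\|_{L^s}$. Conversely, let $Q_k$ be the cubes of Section 5. The local Fefferman--Stein inequality gives $\|b-b_{Q_k}\|_{L^s(Q_k)}\lesssim\|b^\sharp\|_{L^s}$. If this is finite, the averages $b_{Q_k}$ converge to some $c$, because $\omega(Q_k)$ grows geometrically. Then $\|b-c\|_{L^s}\lesssim\|b^\sharp\|_{L^s}$ by Fatou's lemma.

Let $p\le q$. Put $\gamma=1/p-1/q\ge0$ and $\|b\|=\sup_B\omega(B)^{-\gamma}\osc(B)$. It suffices to prove that, for $B=B(z,r)$ and $\alpha\in R$,
\begin{equation}\label{eq:chain}
\Omega(B,\sigma_\alpha B)\lesssim\Big(1+\frac{\|z-\sigma_\alpha z\|}r\Big)\omega(B)^\gamma\|b\|.
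\end{equation}
We join $z$ to the wall $\alpha^\perp$ by a segment along which the volume of balls does not grow. Let $\beta_i$ be the simple roots of a closed chamber containing $z$, and let $\varpi_i$ be the dual basis of the span of $R$. Replacing $\alpha$ by $-\alpha$ if necessary, write $\alpha=\sum_{i\in I}c_i\beta_i$ with all $c_i>0$. Put
\[
z^*=z-\sum_{i\in I}\langle\beta_i,z\rangle\varpi_i.
\]
Then $\langle\alpha,z^*\rangle=0$. Since $0\le\langle\beta_i,z\rangle\le\langle\alpha,z\rangle/c_i$ for $i\in I$, we have $\|z-z^*\|\lesssim\|z-\sigma_\alpha z\|$. For $x\in[z,z^*]$ we have $0\le\langle\beta_i,x\rangle\le\langle\beta_i,z\rangle$ for all $i$. Hence $|\langle\beta,x\rangle|\le|\langle\beta,z\rangle|$ for all roots $\beta$, and $\omega(B(x,2r))\lesssim\omega(B)$ by \eqref{eq:vol}.

The same volume bound holds on the reflected segment $[z^*,\sigma_\alpha z]$. So $B$ and $\sigma_\alpha B$ are joined by $O(1+\|z-\sigma_\alpha z\|/r)$ balls of radius $r$, with consecutive centres at most $r$ apart, and $\Omega\lesssim\omega(B)^\gamma\|b\|$ for each consecutive pair. The triangle inequality gives \eqref{eq:chain}.
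\end{proof}

For the examples, fix a point $x_0$ which lies on no wall. Let $\varrho(x)$ be either $\min(1,d(x,x_0))$ or $\min(1,\|x-x_0\|)$. Near the orbit of $x_0$ the measure $\omega$ is comparable to Lebesgue measure. Therefore
\begin{equation}\label{eq:power}
\av{\varrho^t}{B(z,r)}\approx\min(1,\varrho(z)+r)^t\qquad\text{for }t>-N.
\end{equation}
In particular $\varrho^t\in A_p$ for $-N<t<N(p-1)$.

\begin{proof}[Proof of Corollary \ref{cor:bloom}]
H\"older's inequality and the $A_p$ conditions give
\[
\av\nu B\lesssim(\mu(B)/\lambda(B))^{1/p},\qquad\av{\nu^{-1}}B\lesssim(\lambda(B)/\mu(B))^{1/p}.
\]
Hence $\nu\in A_2$ and $\av\nu B\approx(\mu(B)/\lambda(B))^{1/p}$. Also
\[
|b_B-b_{B'}|\le\Omega(B,B')\le\osc(B)+\osc(B')+|b_B-b_{B'}|.
\]
So the equivalence follows from Theorem \ref{th:main}.

The two exceptional cases are exactly those in which $\epsilon_\alpha\ge N$ for all roots, and in both $R=\{\pm\alpha\}$. Let $B=B(z,r)$ and $D=\|z-\sigma_\alpha z\|$. If $D\le4r$, then $\sigma_\alpha B\subset5B$, and $|b_B-b_{\sigma_\alpha B}|\lesssim\av\nu B\|b\|_{{\rm BMO}_\nu}$. Otherwise let $n$ be the largest integer with $2^nr\le D/4$. For $0\le k\le n$ we have $\omega(2^kB)\approx2^{kN}\omega(B)$, and so $\av\nu{2^kB}\lesssim2^{kN}\av\nu B$ by the $A_2$ condition. Since $\sigma_\alpha(2^nB)\subset9\cdot2^nB$ and $\nu$ is invariant, telescoping gives
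\[
|b_B-b_{\sigma_\alpha B}|\lesssim\|b\|_{{\rm BMO}_\nu}\sum_{k=0}^n\av\nu{2^kB}\lesssim2^{nN}\av\nu B\|b\|_{{\rm BMO}_\nu}.
\]
As $\theta_\alpha(B)\le2^{-nN}$, the second term is controlled by the first.

In all other cases choose $\alpha\in R$ and $t$ with $\epsilon_\alpha<t<N$. Let $\varrho=\min(1,d(\cdot,x_0))$, $\mu=\varrho^{t(p-1)}$ and $\lambda=\varrho^{-t}$. These are invariant $A_p$ weights, and $\nu=\varrho^t$. Let $b\in C_c^\infty$ equal $1$ near $x_0$ and $0$ near the other points of its orbit. By \eqref{eq:power}, $\av\nu B\gtrsim1$ for every ball on which $b$ is not constant. So $b\in{\rm BMO}_\nu$. But for $B=B(x_0,r)$,
\[
\theta_\alpha(B)\frac{|b_B-b_{\sigma_\alpha B}|}{\av\nu B}\approx r^{\epsilon_\alpha-t}\to\infty\qquad\text{as }r\to0.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:power}
Let $w=\min(1,\|x-x_0\|)^t$ with $-N<t<N(p-1)$. By \eqref{eq:power}, $w(B)\approx w(\sigma_\alpha B)$ unless $B$ or $\sigma_\alpha B$ is a small ball near $x_0$. In that case $\theta_\alpha(B)\approx r^{\epsilon_\alpha}$, and the largest possible ratio is of order $r^{-|t|}$. So $R_j$ is bounded on $L^p(w)$ if and only if $|t|\le p\min_{\alpha\in R}\epsilon_\alpha$. For $t\ne0$ the weight is not comparable to an invariant one.
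\end{remark}

\begin{remark}\label{rem:hyp}
Theorem \ref{th:main} fails for general Muckenhoupt weights. Suppose that $\alpha_j\ne0$ for some root $\alpha$, and let $m=1$ and $1<p=q<t<N$. Take $\mu=\lambda=w=\min(1,\|x-x_0\|)^{-t}\in A_p$. With $y_0=\sigma_\alpha x_0$ and $c$ small, let $b=\chi_Z$, where
\[
Z=\{y\in B(y_0,c):|\langle y-y_0,e_1\rangle|\le\|y-y_0\|^{t/p}\}.
\]
We have $\Phi_\beta(B)\lesssim1$ unless $\beta=\pm\alpha$ and $B=B(z,r)$ is a small ball near $x_0$. For such balls $\theta_\alpha(B)\approx r$ and $\Omega(B,\sigma_\alpha B)\lesssim(\|z-x_0\|+r)^{t/p}/r$, so again $\Phi_\alpha(B)\lesssim1$ by \eqref{eq:power}. Thus $\cN<\infty$.

On the other hand, let $f=\chi_{Z\cap B(y_0,r)}$ with $r$ small. Then $\|f\|^p_{L^p(w)}\approx r^{N-1+t/p}=o(r^N)$. By Theorem \ref{th:kernel}(ii), $|[b,R_j]f|=|R_jf|\gtrsim r^{t/p}$ on $B(x_0,r)$. Hence $\|[b,R_j]f\|^p_{L^p(w)}\gtrsim r^N$, and the commutator is unbounded.
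\end{remark}

\end{document}
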